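\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tb}{tb}

\begin{document}

\title{Loops of contact structures on the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof that the space of contact structures on the
$3$-torus has infinite cyclic fundamental group at each of the standard
tight structures. It uses only Bennequin's inequality, the first
properties of convex surfaces, and Eliashberg's theorem on the $3$-ball.
\end{abstract}

\maketitle

\section{Introduction}
Let $x,y,\theta\in S^1=\R/2\pi\Z$ be coordinates on $T^3$. For an integer
$n\geq 1$, write $\Xi_n$ for the path component of
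\[ \xi_n=\ker\bigl(\cos (n\theta)\, dx-\sin (n\theta)\, dy\bigr) \]
in the space of cooriented contact structures on~$T^3$.
Geiges and Gonzalo~\cite{gego04} discovered that the loop
\[ \gamma\co t\longmapsto
\ker\bigl(\cos (n\theta+2\pi t)\, dx-\sin (n\theta+2\pi t)\, dy\bigr),
\quad t\in[0,1], \]
has infinite order in $\pi_1(\Xi_n,\xi_n)$, and Bourgeois~\cite{bour06}
recovered this from contact homology. The purpose of this note is to give
a simpler proof of the following theorem of Geiges and
Klukas~\cite{gekl14}.

\begin{thm}
\label{thm:main}
For every $n\geq 1$ the group $\pi_1(\Xi_n,\xi_n)$ is infinite cyclic,
with generator~$\gamma$.
\end{thm}

The proof in~\cite{gekl14}, written out for $n=1$, passes through the
contactomorphism group. It depends on Hatcher's work on the
diffeomorphism group of~$T^3$, on two results of Ghiggini~\cite{ghig06}
about contact isotopies of convex tori, and on~\cite{gego04}.
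Giroux and Massot~\cite{gima17} treat all~$n$, and Legendrian circle
bundles of higher genus, along similar lines. They also invoke the
classification of tight contact structures on solid and thickened tori.
An earlier cut-and-paste proof by Bourgeois and Ng\^o is reported
in~\cite{gekl14}; we know it only from that report.

We work with loops of contact structures throughout, and cut them along
four fixed coordinate tori. No information about diffeomorphism groups is
needed, nor any isotopy theorem for convex tori, nor bypasses. The only
classification result we quote is Eliashberg's theorem on the ball, which
enters \cite{gekl14} and~\cite{gima17} as well. The result
of~\cite{gego04} is reproved in a few lines.

Three of the ideas are borrowed. Lemma~\ref{lem:stairs} is a form of
Colin's discretisation~\cite{coli97} in which the surfaces stay fixed.
Cutting $T^3$ along two tori and a disc is Kanda's method~\cite{kand97}.
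The device of controlling one convex torus by means of another one
transverse to it is due to Ghiggini~\cite{ghig05,ghig06}. In our setting
it reduces to a count of dividing curves in a single contact structure,
Lemma~\ref{lem:tori}(ii).

\section{An infinite cyclic subgroup}
\label{section:cyclic}
A linear circle $L\subset T^3$ is framed by any constant vector field
transverse to it. If $L$ is Legendrian, $\tw(L)$ denotes the twisting of
the contact planes relative to this framing. For example, the
$\theta$-circles have twisting $-n$ in~$\xi_n$. The next lemma is
well known, see \cite{kand97} and~\cite[Lemme~3.6]{giro01}.

\begin{lem}
\label{lem:tw}
Every $\xi\in\Xi_n$ is tight. If a linear circle $L$ of class
$(a,b,c)\in\Z^3$, $c\neq 0$, is Legendrian for~$\xi$, then
$\tw(L)\leq -n|c|$. In particular, $\xi_k\in\Xi_n$ only if $k=n$.
\end{lem}

\begin{proof}
On $\R^3$ set $X=x-a\theta/c$, $Y=y-b\theta/c$ and
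\[ z=X\cos n\theta-Y\sin n\theta,\quad
p=-n(X\sin n\theta+Y\cos n\theta)-\frac{a\cos n\theta-b\sin n\theta}{c}.\]
In the coordinates $(z,p,\theta)$ we have $\xi_n=\ker(dz-p\,d\theta)$.
Hence $\xi_n$ is tight by~\cite{benn83}, and so is $\xi$ by Gray stability.

The same coordinates identify the cover $\R^3/2\pi\Z(a,b,c)$ of
$(T^3,\xi_n)$ with the $1$-jet space of a circle. The zero section $L_0$
has twisting $-n|c|$ relative to~$\partial_X$, because
$\partial_z=\cos n\theta\,\partial_X-\sin n\theta\,\partial_Y$.
Gray stability moves $L$ to a Legendrian knot for~$\xi_n$, whose lift
is isotopic to $L_0$ as a framed knot. After scaling $z$ and~$p$, any
compact part of the jet space embeds into the standard $\R^3$, with $L_0$
going to an unknot with $\tb=-1$. Then $L$ goes to an unknot with
$\tb=-1+\tw(L)+n|c|$. By Bennequin's inequality~\cite{benn83}, this is at
most~$-1$.

If $\xi_k\in\Xi_n$, the $\theta$-circles give $k\geq n$, and by symmetry
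$k=n$.
\end{proof}

We now show that \emph{$\gamma$ has infinite order}, by a variant of the
argument in~\cite{gego04}. Suppose that $\gamma^k$ is null-homotopic.
Then there is a smooth family of contact forms $\alpha_{r,s}$, with
$r\in[0,1]$ and $s\in S^1$, such that
\[ \alpha_{r,s}=\cos(n\theta+rks)\,dx-\sin(n\theta+rks)\,dy
\quad\text{for } r=0,1.\]
Lift these forms to the cover on which $x,y\in\R/2\pi N\Z$, and substitute
$s=x/N$. The substitution changes their exterior derivatives by $O(1/N)$,
so for large $N$ we obtain a path of contact forms, parametrised by~$r$.
Rescaling $x$ and $y$ by~$N$, we find that
\[ \ker\bigl(\cos(n\theta+kx)\,dx-\sin(n\theta+kx)\,dy\bigr)\in\Xi_n.\]
Along the linear circles $\{y=0,\ n\theta+kx=\pi/2\}$ this structure
equals $\ker dy$, so they are Legendrian with twisting zero.
By Lemma~\ref{lem:tw}, $\theta$ must be constant on them. Thus $k=0$.

\section{A discretisation lemma}
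\label{section:cut}
A \emph{deformation} is a path of contact structures. It is
\emph{rel~$C$} if it is stationary on a neighbourhood of~$C$.
We say that something can be achieved by a deformation \emph{near~$F$}
if the support can be taken in any given neighbourhood of~$F$. On open
manifolds, all deformations, loops and homotopies are stationary outside a
compact set. By Gray stability, deformations are induced by isotopies, so
they preserve tightness.

Let $F$ be a compact surface. A contact structure on $F\times\R$, or near
$F=F\times\{0\}$, is \emph{invariant} if it has the form
$\ker(\beta+u\,ds)$, where $\beta$ and $u$ are a $1$-form and a function
on~$F$, and $s\in\R$. Its \emph{dividing set} is the multicurve
$\{u=0\}$, taken together with the sign of $u$ on each complementary
region. If $\partial F\neq\emptyset$, all structures are required to equal
$\ker(\cos m\theta\,ds-\sin m\theta\,dr)$ near the boundary, for suitable
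collar coordinates $(r,\theta)$ and some $m\geq 1$, and all deformations
and isotopies are rel boundary.

We use three basic facts of Giroux's theory~\cite{giro91}. For surfaces
with boundary see \cite[Section~3.1]{hond00}.
\begin{itemize}
\item[(A)] \emph{Genericity.} Any contact structure can be made invariant
near $F$ by a deformation near~$F$.
\item[(B)] \emph{Flexibility.} Invariant structures $\eta_0,\eta_1$ that
induce the same orientation and have isotopic dividing sets are joined by
a path of invariant structures. Moreover, a structure equal to $\eta_0$
near $F$ can be made equal to $\eta_1$ near $F$ by a deformation near~$F$.
\item[(C)] \emph{Tightness.} In a tight structure, the dividing set of a
disc or a torus contains no contractible circle.
\end{itemize}
The dividing set of a closed surface is never empty. On a torus $F$ in a
tight structure it therefore consists of $2k\geq 2$ parallel essential
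circles. Choose suitably oriented circular coordinates $(x',\theta')$
on $F$ in which they are isotopic to the $x'$-circles. By (B), the germ
along $F$ can be deformed to
\begin{equation}
\label{eqn:torus}
\ker(\cos k\theta'\,dx'-\sin k\theta'\,ds).
\end{equation}
This structure is tangent to $F$ along the $x'$-circles
$\{\cos k\theta'=0\}$.

Call an open tight contact manifold $(U,\eta)$ \emph{simple} if every
tight structure equal to $\eta$ outside a compact set can be deformed
to~$\eta$, and every loop based at $\eta$ is null-homotopic.
Eliashberg's theorem says that the tight structures on a $3$-ball with a
given germ along its convex boundary form a weakly contractible space;
see \cite[Theorem~2.4.2]{elia92}, and~\cite{elmi21} for a full proof.
Since $\R^3$ is exhausted by balls, whose boundaries can be made convex
by~(A), this gives:
\begin{itemize}
\item[(D)] A tight contact manifold diffeomorphic to $\R^3$ is simple.
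\end{itemize}

The following lemma turns a normal form for individual contact structures
into one for loops.

\begin{lem}
\label{lem:stairs}
Let $F_0,F_1$ be disjoint, properly embedded surfaces in a
$3$-manifold~$M$, and let certain germs of contact structures along each
$F_j$ be designated as \emph{normal}. Let $\zeta_t$, $t\in[0,1]$, be a
loop of contact structures, with $\zeta_0$ normal along both surfaces.
Suppose that, for $j=0,1$, each single $\zeta_t$ can be made normal along
$F_j$ by a deformation near~$F_j$.
\begin{itemize}
\item[(i)] The loop is homotopic to a product of paths, each rel $F_0$ or
rel~$F_1$, whose endpoints are normal along both surfaces.
\item[(ii)] Suppose in addition that $\zeta_0$ is tight, that its germs
are the only normal ones, and that the complements of $F_0$, of $F_1$ and
of $F_0\cup F_1$ in $(M,\zeta_0)$ are simple. Then the loop is
null-homotopic.
\end{itemize}
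\end{lem}

\begin{proof}
(i) Choose disjoint closed neighbourhoods $N_j$ of $F_j$, a function
$\chi\co M\rightarrow[0,1]$ equal to $j$ on~$N_j$, and a loop of contact
forms $\alpha_t$ for~$\zeta_t$. Take $k$ so large that
$(1-\chi)\alpha_s+\chi\alpha_t$ is a contact form whenever $(s,t)$ lies in
one of the squares $Q_i=[i/k,(i+1)/k]^2$. After reparametrising each
interval, we may assume that $\alpha_t$ pauses around the times $i/k$.

For $j=0,1$, define a loop $\alpha^j_t$ by inserting an excursion into
each pause with $0<i<k$: run through a deformation supported in the
interior of~$N_j$, reach a structure normal along $F_j$ at time~$i/k$, and
return the same way. The form
\[ \omega_{s,t}=(1-\chi)\alpha^0_s+\chi\alpha^1_t \]
equals $\alpha^0_s$ on~$N_0$, equals $\alpha^1_t$ on~$N_1$, and equals
$(1-\chi)\alpha_s+\chi\alpha_t$ elsewhere. So it is a contact form for
$(s,t)\in Q_i$. Shrinking the excursions gives a homotopy from the loop
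$\omega_{t,t}$ to~$\alpha_t$. Now replace the diagonal of each $Q_i$ by two
of its sides. Along a side, $\omega_{s,t}$ is stationary on $N_0$ or
on~$N_1$, and at the corners it is normal along both surfaces.

(ii) Each endpoint in (i) can be joined to $\zeta_0$ rel $F_0\cup F_1$.
This writes the loop as a product of loops rel $F_0$ or rel~$F_1$, all of
which are null-homotopic.
\end{proof}

Our first application is to the pieces into which $T^3$ will be cut.
A \emph{block} is a manifold $(0,\ell)\times A$, where $x\in(0,\ell)$ and
$(y,\theta)\in A=(0,\ell')\times S^1$, with a tight $x$-invariant contact
structure $\eta$ such that
\begin{itemize}
\item for some $m$, we have $\eta=\xi_m$ when $y$ is close to $0$
or~$\ell'$;
\item some embedded arc $\delta$ joins the two ends of $A$ without
meeting the dividing set.
\end{itemize}
We also allow the roles of $x$ and $y$ to be exchanged. The next lemma is
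a known property of solid tori, cf.\ \cite{kand97,gima17} and, for higher
homotopy groups,~\cite{fmp20}.

\begin{lem}
\label{lem:block}
Blocks are simple.
\end{lem}

\begin{proof}
It suffices to enclose a given compact set $K$ in a simple open subset.
We may take $\theta$ to be constant on $\delta$ near either end. Let
$R\subset(0,\ell)\times(0,\ell')$ be a smooth disc bounded by two segments
$\{x=\mathrm{const}\}$ and two strictly convex U-turns. Choose it so large
that $K$ lies in the interior of $V=R\times S^1$, and that the U-turns lie
where $\eta=\xi_m$ and $\theta|_\delta$ is locally constant.

The outer normal $\nu=(\cos\psi,\sin\psi)$ of $R$ lifts to a contact
vector field transverse to~$\partial V$. Over the segments this is
$\pm\partial_x$. Over the U-turns it is the field with Hamiltonian
\[ (\cos m\theta\,dx-\sin m\theta\,dy)(\nu)=\cos(m\theta+\psi),\]
so the dividing set there is $\{\cos(m\theta+\psi)=0\}$. Along each U-turn
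$\psi$ increases by~$\pi$. Hence the meridian
$\partial V\cap((0,\ell)\times\delta)$ crosses the dividing set exactly
twice. The dividing curves are not meridians, for then \eqref{eqn:torus}
would yield an overtwisted disc. So they are two longitudes.

After moving $\partial V$ in the complement of~$K$, we may therefore write
$V=D^2\times S^1$, with $\eta$ given near $\partial V$
by~\eqref{eqn:torus}, where $k=1$, $\theta'\in\partial D^2$ and
$x'\in S^1$. By (A) we can choose this product structure so that $\eta$ is
invariant near the discs $D_j=D^2\times\{j\pi\}$, $j=0,1$.

Any tight structure on $V$ equal to $\eta$ near $\partial V$ can likewise
be made invariant near~$D_j$. Its dividing set is then a single arc
by~(C), so (B) makes it equal to $\eta$ near~$D_j$. The complement of one
or both discs in the interior of $V$ is simple by~(D). It follows that the
structure can be deformed to~$\eta$, and Lemma~\ref{lem:stairs}(ii) shows
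that loops are null-homotopic.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Fix $n$. Every smooth function $f\co S^1\rightarrow\R$ defines a contact
structure
\[ \xi^f=\ker\bigl(\cos(n\theta+f(x))\,dx-\sin(n\theta+f(x))\,dy\bigr)
\in\Xi_n,\]
which determines $f$ up to a constant in $2\pi\Z$. A loop of such
structures based at $\xi_n$ lifts to a path of functions from $0$ to a
constant~$2\pi k$, so by linear interpolation it is homotopic
to~$\gamma^k$. Since $\gamma$ has infinite order, it remains to prove the
following.

\begin{prop}
\label{prop:loops}
Every loop in $\Xi_n$ based at $\xi_n$ is homotopic to a loop of contact
structures of the form~$\xi^f$.
\end{prop}

We cut along the two pairs of tori
\[ S_j=\{x=j\pi\},\quad T_j=\{y=j\pi\},\quad j=0,1.\]
Invariance refers to the coordinate $x$ near~$S_j$, and to $y$ near~$T_j$.
If a structure equals some $\xi_m$ near one or both tori of one pair, then
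(A) and (B) can be applied rel these tori to a torus of the other pair,
by cutting the latter into annuli.

\begin{lem}
\label{lem:tori}
Let $\xi\in\Xi_n$ be invariant near one of these four tori,~$F$.
\begin{itemize}
\item[(i)] The dividing set of $\xi$ on $F$ is isotopic to that of $\xi_k$
for some $k\geq 1$.
\item[(ii)] If $\xi$ equals some $\xi_m$ near a torus $F'$ of the other
pair, then $k=n$, whatever the value of~$m$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Deform the germ along $F$ to~\eqref{eqn:torus}, using linear
coordinates $(x',\theta')$. This produces linear Legendrian circles with
twisting zero, parallel to the dividing curves. By Lemma~\ref{lem:tw},
$\theta$ is constant on them.

(ii) Extend the germ of $\xi$ along $F$ to an invariant contact structure
$\eta$ on $T^3=F\times S^1$. By (i) and (B) we have $\eta\in\Xi_k$, so
$\eta$ is tight. As $\xi_m$ is invariant in both $x$ and~$y$, the
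structures $\xi$ and $\eta$ agree near $F\cup F'$. A circle on $F$
parallel to the dividing curves has intersection number $\pm1$ with
$F\cap F'$, so it contains an arc joining the two ends of the annulus
$F\setminus F'$. Thus $(T^3\setminus(F\cup F'),\eta)$ is a block, and by
Lemma~\ref{lem:block} we can deform $\xi$ to~$\eta$. Hence $\Xi_k=\Xi_n$,
and $k=n$ by Lemma~\ref{lem:tw}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
\emph{Step 1.} Call a germ along $T_j$ normal if it is that of $\xi_m$
for some~$m$. By (A), Lemma~\ref{lem:tori}(i) and~(B), any structure in
$\Xi_n$ can be made normal by a deformation near~$T_j$. By
Lemma~\ref{lem:stairs}(i), we may therefore assume that each member of our
loop equals some $\xi_m$ near $T_0$ or near~$T_1$.

\emph{Step 2.} Consider a member of this loop, equal to $\xi_m$
near~$T_i$. Use (A), rel~$T_i$, to make it invariant near~$S_j$.
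By Lemma~\ref{lem:tori}(ii) and~(B), a further deformation near~$S_j$, no
longer rel~$T_i$, makes it equal to $\xi_n$ near~$S_j$. So
Lemma~\ref{lem:stairs}(i) applies to $S_0,S_1$, with only the germs of
$\xi_n$ being normal. The loop becomes a product of paths rel $S_0$ or
rel~$S_1$, whose endpoints equal $\xi_n$ near $S_0\cup S_1$.

\emph{Step 3.} Let $\xi$ be one of these endpoints, other than the base
point. Make it invariant near~$T_0$, rel $S_0\cup S_1$. By
Lemma~\ref{lem:tori}(ii), there are $2n$ dividing curves on~$T_0$, each
isotopic to an $x$-circle. Each circle $T_0\cap S_j$ contains just $2n$
points of the dividing set, so every dividing curve crosses it exactly
once. Between $x=0$ and $x=\pi$, therefore, $\theta$ changes by the same
amount along all dividing curves, and between $x=\pi$ and $x=2\pi$ by the
opposite amount. Because of the signs, this amount is a multiple
of~$2\pi/n$.

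The dividing set is thus isotopic, rel $S_0\cup S_1$, to the dividing set
$\{\sin(n\theta+f(x))=0\}$ of~$\xi^f$, for a function $f$ that vanishes
near $0$ and equals a constant in $2\pi\Z$ near~$\pi$. By (B) we can make
$\xi$ equal to $\xi^f$ near $S_0\cup S_1\cup T_0$. The complement of these
tori in $(T^3,\xi^f)$ consists of two blocks, so $\xi$ can be deformed to
$\xi^f$ rel $S_0\cup S_1$. Inserting these deformations and their inverses
into the loop, we may assume that every endpoint has the form~$\xi^f$.

\emph{Step 4.} It remains to consider a path rel $S_j$ from $\xi^f$
to~$\xi^g$. After subtracting constants in~$2\pi\Z$, both $f$ and $g$
vanish near~$j\pi$. Precede the path by $\xi^{tf}$ and follow it by
$\xi^{(1-t)g}$, $t\in[0,1]$. This gives a loop rel $S_j$ based at~$\xi_n$,
and it suffices to show that this loop is null-homotopic.

Take any member of it, and make it invariant near~$T_i$, rel~$S_j$. As in
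Step~3, each dividing curve is isotopic to an $x$-circle and crosses
$T_i\cap S_j$ exactly once. So the dividing set is isotopic rel $S_j$ to
that of~$\xi_n$, and (B) makes the structure equal to $\xi_n$ near~$T_i$.
The complements of $T_0$, of $T_1$ and of $T_0\cup T_1$ in
$(T^3\setminus S_j,\xi_n)$ consist of blocks. By Lemmas~\ref{lem:block}
and~\ref{lem:stairs}(ii), the loop is null-homotopic.
\end{proof}

\begin{rem}
The fundamental group is also infinite cyclic if coorientations are
ignored. Indeed, $\xi^{\pi}$ is $\xi_n$ with the opposite coorientation,
so $\Xi_n$ is a connected double cover of the corresponding component of
the space of uncooriented contact structures. The fundamental group of
that component thus contains $\langle\gamma\rangle\cong\Z$ with index two.
The other coset is represented by the loop $t\mapsto\xi^{\pi t}$, whose
square is~$\gamma$, so this loop is a generator.
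\end{rem}

\end{document}
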